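\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wW}{\widetilde{W}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\title[Symmetric determinants and discriminant $24$]{Symmetric determinants and rational cubic fourfolds of discriminant $24$}
\author{Claude}
\date{Autonomous unpublished manuscript}

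\begin{document}
\maketitle

Which smooth complex cubic fourfolds are rational? The very general one is not \cite{KKPY}. The known rational examples lie on the divisors $\cC_d$ of special cubic fourfolds in the moduli space $\cC$ \cite{Has00}. Three of these divisors follow a common pattern: the generic member is birationally fibered in surfaces over $\bP^2$, and it becomes rational when an extra algebraic class gives the generic fiber a zero-cycle of degree one. The fibers are quadrics for $\cC_8$ \cite{Has99}, sextic del Pezzo surfaces for $\cC_{18}$ \cite{AHTV}, and nodal sextic del Pezzo surfaces for $\cC_{24}$ \cite{Has24}.

Our subject is the last of these results. Hassett's theorem says that a smooth cubic fourfold is rational if it has an algebraic class $W$ of degree $6$ and self-intersection $20$, and an algebraic class $M$ with $W\cdot M$ odd. His proof uses the birational geometry of the hyperk\"ahler variety of lines to find two-nodal sextic scrolls. It passes from these to nodal del Pezzo surfaces by residuation in threefold scrolls, and then obtains the fibration from regularity and liaison computations.

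We replace these steps with one equation. A generic member of $\cC_{24}$ is
$$\det A=\det B,$$
where $A$ and $B$ are symmetric $3\times 3$ matrices of linear forms with the same upper left entry (Theorem~\ref{theo:det}). The fibration can be read off from the matrices. That these cubics fill out $\cC_{24}$ follows from the Hilbert series of the Veronese surface. We need no hyperk\"ahler geometry, K3 surfaces, or machine computation. Hassett's rationality statements are recovered in full as Theorem~\ref{theo:main} and Corollary~\ref{coro:field}.

One point requires an argument beyond those in \cite{Has24}. There the passage from generic members of $\cC_{24}$ to the theorem is attributed to specialization of rationality \cite{KT}. But the cubics with a class $M$ form countably many divisors in $\cC_{24}$, and a priori some of them could miss the open set where the fibration has been constructed. (The analogous theorems of \cite{AHTV} for $\cC_{18}$, and of \cite{Ohm} for Peskine sixfolds, are stated only on an open set.) We treat all these divisors at once by specializing the fibration itself.

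The idea of fibering in nodal sextic del Pezzo surfaces is Hassett's, and the use of a zero-cycle of degree one on the fiber comes from \cite{Has99,AHTV}. Measuring a determinantal family by its ideal of minors is a standard method; see \cite{Bea}. Controlling the limit of a surface through its possible components of low degree appears, for Veronese surfaces, in \cite[\S 2]{FL}.

\

Section~\ref{sect:DC} constructs the fibration on a generic member of $\cC_{24}$. Section~\ref{sect:HTR} states the rationality theorem and proves it. The odd intersection number makes the lattice of algebraic classes nondegenerate modulo two. Unless the cubic contains a plane, this keeps the fibers from breaking up in the limit. Section~\ref{sect:BoS} collects two consequences of the classical theory of surfaces, which show that the limiting fiber is rational.

\section{Determinantal construction}\label{sect:DC}
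The base field is $\bC$ unless we say otherwise. We write $h$ for the hyperplane class of a cubic fourfold.

\subsection{Projections of sextic del Pezzo surfaces}\label{subsect:proj}
Let $\Seg\simeq\bP^2\times\bP^2$ be the locus of rank one in the space $\bP^8$ of $3\times3$ matrices. Fix a matrix $J$ of rank two. The matrices whose row and column spaces lie in those of $J$ form a subspace $\Pi\simeq\bP^3$, which meets $\Seg$ in a smooth quadric. Consider a subspace $\bP^6\ni J$ such that
\begin{itemize}
\item $\bP^6$ meets $\Seg$ transversally;
\item $\bP^6\cap\Pi$ is a line meeting $\Seg$ in two distinct points $w_+,w_-$.
\end{itemize}
Since $J\notin\Seg$, a generic $\bP^6$ through $J$ has both properties. By adjunction $\wW=\bP^6\cap\Seg$ is an anticanonically embedded sextic del Pezzo surface. Let $f:\wW\to\bP^5$ be the projection from $J$. We call $W=f(\wW)$ a \emph{nodal sextic del Pezzo surface}.

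\begin{lemm}\label{lemm:W}
The surface $W$ has degree six and normalization $\wW$, and $h^0(\wW,\cO(1))=7$. If $W$ lies on a smooth cubic fourfold $X$, then $W^2=20$.
\end{lemm}
\begin{proof}
If $J$ lies on a secant or tangent line of $\Seg$ through the point $xy^{T}$, then $J=xy^T+x'y'^T$ or $J=xy'^T+x'y^T$, up to scalars. As $J$ has rank two, the line lies in $\Pi$. Thus $\bP^6\cap\Pi$ is the only secant or tangent line of $\wW$ through $J$. Choose bases in which $w_+$ and $w_-$ are the elementary matrices $e_{11}$ and $e_{22}$. The line joining them is not tangent to $\Seg$, so $f$ is an immersion that identifies only $w_+$ and $w_-$. This gives the first sentence.

The embedded tangent spaces of $\Seg$ at $w_\pm$ meet in the line $\langle e_{12},e_{21}\rangle\subset\Pi$, which misses $\bP^6\cap\Pi$. So the tangent planes of $\wW$ at $w_\pm$ are disjoint, and their images span a $\bP^4$. Hence the two branches of $W$ are transverse in $X$. We have $c(T_X)=1+3h+6h^2+\cdots$ and $f^*h=-K$, where $K=K_{\wW}$. The double point formula \cite[Th.~9.3]{Ful} gives
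$$W^2=c_2(N_f)+2=6K^2-3K^2+K^2-c_2(\wW)+2=20.\qedhere$$
\end{proof}

\begin{rema}\label{rema:same}
In \cite{Has24} one starts with a sextic del Pezzo surface $\wW\subset\bP^6$ and points $w_\pm$ that lie on none of its lines and on no common conic. One then projects from a third point $J$ of their secant. This is covered by our definition. Indeed, the two blowdowns to $\bP^2$ realize $\wW$ as a transverse linear section of $\Seg$. The secant is not contained in $\wW$, so $J$ has rank two. If $\bP^6\cap\Pi$ contained a plane through the secant, that plane would cut out a conic on $\wW$ through $w_\pm$.
\end{rema}

\subsection{The equation}
Let $R=\bC[x_0,\ldots,x_5]$, and let $\cP$ be the vector space of pairs
$$A=\begin{pmatrix} t&a_1&a_2\\ a_1&A_{11}&A_{12}\\ a_2&A_{12}&A_{22}\end{pmatrix},\qquad
B=\begin{pmatrix} t&b_1&b_2\\ b_1&B_{11}&B_{12}\\ b_2&B_{12}&B_{22}\end{pmatrix}$$
with entries in $R_1$. Put
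$$F=\det A-\det B,\qquad X=\{F=0\}\subset\bP^5.$$
We index rows and columns by $0,1,2$ and write $A^{ij},B^{ij}$ for the cofactors. Define symmetric $2\times2$ matrices of quadrics by
$$\alpha_{ij}=tA_{ij}-a_ia_j,\qquad \beta_{ij}=tB_{ij}-b_ib_j\qquad (i,j=1,2).$$
Up to sign and order, their entries are the cofactors with $i,j\geq1$. Row reduction gives $\det\alpha=t\det A$ and $\det\beta=t\det B$, so
\begin{equation}\label{eqn:schur}
tF=\det\alpha-\det\beta.
\end{equation}

\begin{lemm}\label{lemm:smooth}
For generic $(A,B)\in\cP$, the cubic $X$ is smooth.
\end{lemm}
\begin{proof}
Treat the eleven entries as coordinates on $\bP^{10}$. A singular point of $\{\det A=\det B\}\subset\bP^{10}$ satisfies $\alpha=\beta=0$ and $A^{00}=B^{00}$. If $t\neq0$, the point is determined by $[t:a_1:a_2:b_1:b_2]$. If $t=0$, then all $a_i$ and $b_i$ vanish, and the point lies on a quadric in $\bP^5$. So the singular locus has dimension at most four. A generic $\bP^5\subset\bP^{10}$ misses it, and Bertini's theorem applies.
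\end{proof}

\subsection{The fibration}
Regard $\bP^2$ as the space of symmetric $2\times2$ matrices, and define
$$\phi=[\alpha-\beta]:\ X\cap\{t\neq0,\ \alpha\neq\beta\}\longrightarrow\bP^2.$$

\begin{prop}\label{prop:fiber}
For generic $(A,B,\lambda)\in\cP\times\bP^2$, the closure of $\phi^{-1}(\lambda)$ is a nodal sextic del Pezzo surface.
\end{prop}
\begin{proof}
Let $g\in\SL_2$ act on the last two rows and columns of both matrices. This fixes $t$ and $F$, and takes $\alpha-\beta$ to $g(\alpha-\beta)g^T$. The orbit of $\lambda_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is dense in $\bP^2$, so it suffices to treat $\lambda=\lambda_0$ and generic $(A,B)$.

Where $\alpha_{11}=\beta_{11}$ and $\alpha_{22}=\beta_{22}$, equation \eqref{eqn:schur} reads $tF=\beta_{12}^2-\alpha_{12}^2$. Hence $\phi^{-1}(\lambda_0)$ is the subset of $\bP^5$ given by $t(\alpha_{12}-\beta_{12})\neq0$ and
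\begin{equation}\label{eqn:fiber}
\alpha_{11}=\beta_{11},\qquad\alpha_{22}=\beta_{22},\qquad\alpha_{12}=-\beta_{12}.
\end{equation}
Introduce a seventh coordinate $s$ and the matrix
$$G=\begin{pmatrix}
t&a_1+b_1&a_2-b_2\\
a_1-b_1&A_{11}-B_{11}&A_{12}+B_{12}+s\\
a_2+b_2&A_{12}+B_{12}-s&A_{22}-B_{22}
\end{pmatrix}.$$
For $t\neq0$, it has rank one exactly when $tG_{ij}=G_{i0}G_{0j}$ for $i,j=1,2$. The two diagonal equations and the sum of the other two are the equations \eqref{eqn:fiber}. The difference of the other two determines $s$.

The eight linear forms in $x_0,\ldots,x_5$ that appear in $G$ are generic. Thus $G$ embeds $\bP^6$ in $\bP^8$ as a generic subspace through $J=e_{12}-e_{21}$, and forgetting $s$ is the projection from $J$. So on $\{t\ne0\}$ the equations \eqref{eqn:fiber} define a dense open subset of a nodal sextic del Pezzo surface $W$. Finally, $A_{12}-B_{12}$ can be varied freely without changing $G$. Therefore
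$$\alpha_{12}-\beta_{12}=t(A_{12}-B_{12})-a_1a_2+b_1b_2$$
does not vanish identically on $W$.
\end{proof}

\subsection{Counting parameters}
Let $\Lambda(X)$ be the positive definite lattice of integral Hodge classes in $H^4(X,\bZ)$. The locus $\cC_d$ parametrizes smooth cubics for which $\Lambda(X)$ has a saturated sublattice of rank two and discriminant $d$ containing $h^2$. It is empty for $d\leq6$, and $\cC_{24}$ is irreducible of dimension $19$ \cite[Th.~1.0.1]{Has00}.

A class $W\in\Lambda(X)$ with
\begin{equation}\label{eqn:24}
h^2\cdot W=6,\qquad W^2=20
\end{equation}
spans, together with $h^2$, a lattice of discriminant $24$. This lattice is saturated, since a proper overlattice would have discriminant $6$. So such a class places $X$ in $\cC_{24}$.

\begin{theo}\label{theo:det}
The assignment $(A,B)\mapsto\{\det A=\det B\}$ is a dominant rational map $\cP\dashrightarrow\cC_{24}$.
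\end{theo}
\begin{proof}
Let $(A,B)$ be generic. Then $X$ lies in $\cC_{24}$ by Lemmas~\ref{lemm:W} and~\ref{lemm:smooth} and Proposition~\ref{prop:fiber}. It suffices to show that the map $\cP\to R_3$, $(A,B)\mapsto F$, has image of dimension at least $19+36=\dim R_3-1$. The image of its differential is $I_3$, where the ideal $I\subset R$ is generated by
$$A^{00}-B^{00}\qquad\text{and}\qquad A^{ij},\ B^{ij}\quad\text{for }(i,j)\neq(0,0).$$
So we must show that $\dim(R/I)_3\leq1$.

First consider the ideal $I'=I+(A^{00})$ of all the cofactors. Let $V$ be the homogeneous coordinate ring of the Veronese surface, whose ideal is generated by the cofactors of a symmetric $3\times3$ matrix of indeterminates. It is Cohen--Macaulay with Hilbert series $(1+3z)/(1-z)^3$. The pair $(A,B)$ embeds $\bC^6$ in the twelve-dimensional space of pairs of symmetric matrices. Hence $R/I'$ is the quotient of the six-dimensional Cohen--Macaulay ring $V\otimes_\bC V$ by six linear forms. This quotient has finite length, because a zero of $I'$ in $\bP^5$ would be a singular point of $X$. The six forms are therefore a regular sequence, and $R/I'$ has Hilbert series $(1+3z)^2$. In particular $(R/I')_3=0$, that is,
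$$R_3=I_3+A^{00}R_1.$$

Expansion along the last row gives $\det A\in I$. The identities $\sum_iA^{i0}A_{ij}=\delta_{0j}\det A$ then show that $tA^{00}$, $a_1A^{00}$ and $a_2A^{00}$ lie in $I$. The same applies to $B$, and $B^{00}\equiv A^{00}$ modulo $I$. Thus the surjection $R_1\to(R/I)_3$ given by multiplication by $A^{00}$ kills the five independent forms $t,a_1,a_2,b_1,b_2$.
\end{proof}

\section{Hodge classes and rationality}\label{sect:HTR}

\subsection{The main theorem}
Every class in $\Lambda(X)$ is algebraic \cite[Th.~1.4]{Voi}, so we do not distinguish between Hodge classes and classes of two-cycles. The following is \cite[Th.~2.1 and Cor.~2.2]{Has24}; no saturation hypothesis is needed.

\begin{theo}\label{theo:main}
Let $X$ be a smooth complex cubic fourfold with classes $W,M\in\Lambda(X)$ such that $h^2\cdot W=6$, $W^2=20$, and $W\cdot M$ is odd. Then $X$ is rational.
\end{theo}

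It implies \cite[Th.~1.11]{Has24}, without the assumption made there that $X$ contains no planes.

\begin{coro}\label{coro:field}
Let $X$ be a smooth cubic fourfold over an algebraically closed field of characteristic zero. If $X$ contains a nodal sextic del Pezzo surface $W$ and a two-cycle $M$ with $W\cdot M$ odd, then $X$ is rational.
\end{coro}
\begin{proof}
The data are defined over a countable algebraically closed subfield, which embeds in $\bC$. Rationality is unaffected by extensions of algebraically closed fields. Now apply Lemma~\ref{lemm:W}, Remark~\ref{rema:same} and Theorem~\ref{theo:main}.
\end{proof}

For the generic cubics of Section~\ref{sect:DC}, with $W$ the class of a fiber, the theorem is immediate. A combination of $h^2$, $W$ and $M$ has degree one on the generic fiber of $\phi$, which is then rational by \cite[Prop.~8]{AHTV}. The rest of the paper extends this argument to the other members of $\cC_{24}$.

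\subsection{Lattices of odd discriminant}
For $x\in\Lambda(X)$ put $d(x)=3x^2-(h^2\cdot x)^2$, the Gram determinant of $h^2$ and $x$.

\begin{lemm}\label{lemm:odd}
Suppose that $\Lambda=\Lambda(X)$ has rank three and odd discriminant.
\begin{enumerate}
\item If $0<d(x)\leq24$, then $x\cdot y$ is odd for some $y\in\Lambda$.
\item If $X$ contains no plane, then every effective two-cycle $\Sigma$ on $X$ of degree $6$ and self-intersection $20$ is a reduced irreducible surface, and is not a cone.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) We have $x\notin2\Lambda$, since otherwise $x/2$ would place $X$ in some $\cC_d$ with $d\leq6$. The form on $\Lambda/2\Lambda$ is nondegenerate, so $y$ exists.

(2) There is no quadric surface in $X$, as it would be residual to a plane. So if $\Sigma$ is reducible or nonreduced, then $\Sigma=Z+Z'$ for integral surfaces $Z,Z'$ of degree three. Put $q=Z-h^2$ and $q'=Z'-h^2$.

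If $Z$ spans a $\bP^3$, then $q=0$. Otherwise $Z$ is a surface of minimal degree in a $\bP^4$, cut out by the minors of a $2\times3$ matrix of linear forms. If it is a smooth scroll, the Chern class computation of Lemma~\ref{lemm:W} gives $Z^2=18-15+8-4=7$. If it is a cone, write the equation of $X$ in terms of the minors and the equation of the $\bP^4$, and perturb the matrix. This smooths $Z$, so again $Z^2=7$. Thus either $q=0$ or $q^2=4$, and the same holds for $q'$.

Since $(q+q')^2=(\Sigma-2h^2)^2=8$, we must have $q^2=q'^2=4$ and $q\cdot q'=0$. By (1), none of $q,q',q+q'$ lies in $2\Lambda$. So $q$ and $q'$ span a totally isotropic plane in the nondegenerate three-dimensional space $\Lambda/2\Lambda$, which is impossible.

Finally, suppose that $\Sigma$ is a cone with vertex $[1:0:\cdots:0]$. Write the equation of $X$ as $x_0^2F_1+x_0F_2+F_3$, with $F_i\in\bC[x_1,\ldots,x_5]$. The lines of $X$ through the vertex sweep out $X\cap\{F_1=F_2=0\}$. If this locus is a surface, it has degree six and equals $\Sigma$, so $\Sigma^2=(2h^2)^2=12$. Otherwise it is the whole hyperplane section $X\cap\{F_1=0\}$, which is irreducible because $\Pic(X)=\bZ h$. That section is then a cone over a cubic surface, and the cone over a line of this surface is a plane in $X$. Both cases contradict our assumptions.
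\end{proof}

\subsection{Specializing the fibration}

\begin{prop}\label{prop:limit}
Let $[X]\in\cC_{24}$. Suppose that every effective two-cycle on $X$ of degree $6$ and self-intersection $20$ is a reduced irreducible surface and not a cone. Then there are a subfield $k\subset\bC(X)$ of transcendence degree two over $\bC$ and a geometrically integral surface $\Sigma\subset X_k$ such that
\begin{enumerate}
\item $k(\Sigma)=\bC(X)$;
\item $h^2\cdot\Sigma=6$, $\Sigma^2=20$, and $\Sigma_{\bar k}$ is not a cone;
\item the normalization $\Sigma^\nu$ satisfies $h^0(\Sigma^\nu,\cO(1))\geq7$.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem~\ref{theo:det}, $X$ is the fiber over $0$ of a smooth family of cubics $\cX\to T$ over a smooth pointed curve $(T,0)$, given over $T\setminus\{0\}$ by a family of generic pairs $(A,B)$. The maps $\phi$ define a dominant rational map $\cX\dashrightarrow T\times\bP^2$. Put $L=\bC(T\times\bP^2)\subset\bC(\cX)$, and let $Y\subset\cX\times_T\Spec L$ be the closure of the generic fiber. By Proposition~\ref{prop:fiber} and Lemma~\ref{lemm:W}, it has degree $6$ and self-intersection $20$, and $h^0(Y^\nu,\cO(1))=7$.

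Let $D'$ be the local ring of $\cX$ at the generic point of $X$, and put $D=D'\cap L$. Both are discrete valuation rings, uniformized by a local parameter $\tau$ of $T$ at $0$. Let $k\subset\bC(X)$ be the residue field of $D$. It is finitely generated over $\bC$, being a subfield of $\bC(X)$. Lifts of algebraically independent elements of $k$, together with $\tau$, are algebraically independent in $L$. So $k$ has transcendence degree at most two.

Let $\cY$ be the closure of $Y$ in $\cX\times_T\Spec D$. It is flat over $D$. Specialization preserves intersection numbers \cite[\S20.3]{Ful}, so the cycle of the closed fiber $\cY_k\subset X_k$ has degree $6$ and self-intersection $20$. Spread this cycle out over a complex variety with function field $k$, and apply the hypothesis to the general member. We find that $\cY_k$ is generically reduced, and that $\Sigma=(\cY_k)_{\mathrm{red}}$ is geometrically integral and satisfies (2).

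The natural maps from $\Spec D'$ to $\cX$ and to $\Spec D$ define a morphism $\Spec D'\to\cY$. Let $\xi\in\Sigma$ be the image of the closed point. It lies over the generic point of $X$, and the composition $\bC(X)\to\kappa(\xi)\to\bC(X)$ is the identity. Thus $\kappa(\xi)=\bC(X)$ has transcendence degree four over $\bC$. This forces $k$ to have transcendence degree two and $\xi$ to be the generic point of $\Sigma$, which proves (1).

The normalization $\cY^\nu\to\cY$ is finite, since discrete valuation rings of characteristic zero are excellent. It is an isomorphism over $\xi$, where $\tau$ generates the maximal ideal. The closed fiber of $\cY^\nu$ has pure dimension two. It has no embedded points, being a Cartier divisor on a normal scheme. It is therefore integral, and finite and birational over $\Sigma$. Semicontinuity gives
$$h^0(\Sigma^\nu,\cO(1))\geq h^0((\cY^\nu)_k,\cO(1))\geq h^0(Y^\nu,\cO(1))=7.\qedhere$$
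\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
Put $m=h^2\cdot M$ and $a=W\cdot M$. The Gram determinant of $h^2,W,M$ is
$$24M^2-3a^2+12am-20m^2,$$
which is odd. So the saturation $\Lambda_0$ of their span has rank three and odd discriminant.

We first reduce to the case $\Lambda(X)=\Lambda_0$. The period map is a local isomorphism \cite[\S2.2]{Has00}. It identifies the small deformations of $X$ on which $\Lambda_0$ remains of Hodge type with a connected open subset $\Delta$ of the smooth quadric in $\bP(\Lambda_0^\perp\otimes\bC)$. Since $\Delta$ lies in no hyperplane, its very general point has lattice of Hodge classes exactly $\Lambda_0$. In a smooth projective family, the rational fibers are parametrized by a countable union of closed subvarieties \cite{dFF,KT}. If the very general point of $\Delta$ gives a rational cubic, then Baire's theorem shows that one of these subvarieties contains $\Delta$, so $X$ is rational.

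Assume then that $\Lambda(X)=\Lambda_0$. The class $W$ satisfies \eqref{eqn:24}, so $[X]\in\cC_{24}$.

Suppose that $X$ contains a plane $P$. The residual quadrics have class $Q=h^2-P$, and $d(Q)=8$. By Lemma~\ref{lemm:odd}(1), some two-cycle has odd intersection with $Q$. The generic fiber of the projection from $P$ is thus a quadric surface with a zero-cycle of odd degree. It has a rational point by Springer's theorem, so $X$ is rational. This is the argument of \cite[\S2]{Has99}.

Suppose that $X$ contains no plane. By Lemma~\ref{lemm:odd}(2), Proposition~\ref{prop:limit} provides $k$ and $\Sigma\subset X_k$. Let $S$ be the minimal resolution of $\Sigma^\nu$. Lemma~\ref{lemm:sextic} below shows that $S$ is geometrically rational with $K_S^2\geq6$.

Spreading out $\Sigma$ gives a class $\sigma\in\Lambda(X)$ with $h^2\cdot\sigma=6$ and $\sigma^2=20$. By Lemma~\ref{lemm:odd}(1), $\sigma$ also has odd intersection with some class. Since $\gcd(6,20)=2$, there is a two-cycle $N$ on $X$ with $N\cdot\sigma=1$. Its pullback along $S\to X_k$ is a zero-cycle of degree one. By Lemma~\ref{lemm:index} below, $S$ is rational over $k$, so $\bC(X)=k(S)$ is purely transcendental over $k$.

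Smooth cubic fourfolds are unirational, so $k\subset\bC(X)$ is the function field of a unirational complex surface. By Castelnuovo's theorem, $k$ is purely transcendental over $\bC$. Hence $X$ is rational.\qed

\section{Background on surfaces}\label{sect:BoS}
All fields in this section have characteristic zero.

We use del Pezzo's classification of surfaces of degree $n$ in $\bP^n$ over an algebraically closed field; see \cite[Th.~8]{Nag} or \cite[\S8.1]{Dol}. For $n=6$, it says that a nondegenerate integral sextic surface in $\bP^6$ that is not a cone is one of the following:
\begin{itemize}
\item an anticanonical del Pezzo surface with at most rational double points;
\item the birational projection of a smooth rational normal scroll in $\bP^7$ from a point outside it.
\end{itemize}

\begin{lemm}\label{lemm:sextic}
Let $\Sigma\subset\bP^5$ be an integral sextic surface over an algebraically closed field. Suppose that $\Sigma$ is not a cone and that $h^0(\Sigma^\nu,\cO(1))\geq7$. Then the minimal resolution of $\Sigma^\nu$ is a rational surface with $K^2=6$ or $8$.
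\end{lemm}
\begin{proof}
Choose a seven-dimensional space of sections containing the linear forms. It gives finite birational morphisms $\Sigma^\nu\to\Sigma'\to\Sigma$, where $\Sigma'\subset\bP^6$ is a nondegenerate sextic and the second map is a linear projection. Since $\Sigma$ is not a cone, neither is $\Sigma'$. Hence $\Sigma^\nu$ is the del Pezzo surface or the scroll in the list above.
\end{proof}

The next lemma is well known. It rests on two results:
\begin{itemize}
\item a minimal smooth projective geometrically rational surface never has $K^2=7$, and it is a del Pezzo surface if $K^2=6$ \cite[Ths.~1 and~4]{Isk};
\item a sextic del Pezzo surface with a zero-cycle of degree prime to six is rational over its ground field \cite[Prop.~8]{AHTV}.
\end{itemize}

\begin{lemm}\label{lemm:index}
Let $S$ be a smooth projective geometrically rational surface over a field $k$, with $K_S^2\geq6$ and with a zero-cycle of degree one. Then $S$ is rational over $k$.
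\end{lemm}
\begin{proof}
Blowing down preserves the hypotheses, so we may assume that $S$ is minimal. The results just quoted leave the cases $K_S^2=8,9$, where $S$ is a form of $\bP^2$ or of a Hirzebruch surface $\bF_n$. A Severi--Brauer variety with a zero-cycle of degree one is a projective space, which settles the forms of $\bP^2$. A form of $\bF_n$ with $n>0$ is a $\bP^1$-bundle with a section over a conic. A form of $\bF_0$ is the Weil restriction of a conic over a quadratic \'etale $k$-algebra. In both cases the conic inherits a zero-cycle of degree one. It is therefore $\bP^1$, and $S$ is rational.
\end{proof}

\end{document}
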